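\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\Fbar}{\overline{\F}}
\newcommand{\I}{\mathcal I}
\newcommand{\A}{\mathcal A}
\newcommand{\Of}{\mathcal O}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\lra}{\longrightarrow}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Semistable abelian varieties over $\Z[1/6]$ and $\Z[1/10]$\\
without GRH}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that a semistable abelian variety over $\Q$ whose bad
primes all divide $6$, or all divide $10$, is zero. Calegari proved this
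assuming the GRH discriminant bounds of Odlyzko. Our proof is unconditional
and involves no class group computations. It uses the $2$-adic Tate module,
although $2$ is allowed to be a prime of bad
reduction.\footnote{2020 Mathematics Subject Classification: 11G10, 14K15.}
\end{abstract}

\section{Introduction.}

Fontaine \cite{Fontaine} and, independently, Abrashkin showed that every
nonzero abelian variety over $\Q$ has a prime of bad reduction. Fontaine's
proof compares two estimates for the discriminant of a division field. The
upper estimate comes from a bound on the ramification of finite flat group
schemes (\cite{Fontaine}, Th\'eor\`eme~A). We need one case of it, which we
state in the upper numbering of \cite{Serre}.

\begin{theorem}[Fontaine] \label{theorem:font}
Let $H$ be a finite flat commutative group scheme, killed by $2$, over the
ring of integers of a finite unramified extension of $\Q_2$. For $u>1$, the
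ramification group $\I_2^u \subset \Gal(\Qbar_2/\Q_2)$ acts trivially on
$H(\Qbar_2)$.
\end{theorem}

The lower estimate comes from the analytic method of Odlyzko, Serre and Poitou
(see \cite{Odlyzko}). We need two entries, here rounded down, from the
\emph{unconditional} tables of Diaz y Diaz \cite{Diaz}.

\begin{theorem}[Discriminant bounds] \label{theorem:odl}
Let $L$ be a totally imaginary number field of degree $n$ and root
discriminant $\delta_L$. If $n \ge 24$ then $\delta_L > 10.6$, and if
$n \ge 40$ then $\delta_L > 12.9$.
\end{theorem}

The method extends to semistable abelian varieties with a few small bad
primes, because of the following result (\cite{Groth}, Prop.~3.5).

\begin{theorem}[Grothendieck] \label{theorem:groth}
If an abelian variety $A/\Q$ is semistable at $p$, and $\ell \ne p$ is prime,
then $(\sigma-1)^2 = 0$ on $A[\ell]$ for every $\sigma$ in an inertia group
at $p$.
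\end{theorem}

For squarefree $N$, the Jacobian $J_0(N)$ is semistable with good reduction
outside $N$, and it vanishes exactly when $N \in \{1,2,3,5,6,7,10,13\}$. For
the primes $N \le 7$, Brumer and Kramer \cite{BK} showed that every
semistable abelian variety with good reduction outside $N$ vanishes, and
Schoof \cite{Schoof} gave another proof which also covers $N=13$. Calegari
\cite{Calegari} obtained the same conclusion for $N=6$ and $N=10$ under the
GRH discriminant bounds. (Mestre \cite{Mestre} has an analytic approach to
such questions, which assumes the standard conjectures on the $L$-function of
the variety.) We know of no earlier unconditional treatment of these two
cases, and the recent survey \cite{CG} still describes Calegari's results as
conditional. We prove them with no hypothesis.

\begin{theorem} \label{theorem:six}
A semistable abelian variety over $\Q$ with good reduction outside $2$ and
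$3$ has dimension $0$.
\end{theorem}

\begin{theorem} \label{theorem:ten}
A semistable abelian variety over $\Q$ with good reduction outside $2$ and
$5$ has dimension $0$.
\end{theorem}

The cases $N \in \{1,2,3,5\}$ are contained in these statements, and are not
used in the proof. Together with the cases $N = 7$ and $13$ from
\cite{BK,Schoof}, the theorems make Calegari's classification unconditional:
for squarefree $N$, a nonzero semistable abelian variety over $\Q$ with good
reduction outside $N$ exists if and only if $J_0(N) \neq 0$.

Let us compare the argument with its predecessors. The papers
\cite{BK,Schoof,Calegari} all study $A[\ell]$ for a prime $\ell$ of good
reduction. Calegari takes $\ell = 5$ for $N=6$ and $\ell=3$ for $N=10$. The
resulting bounds on the root discriminant, $31.349$ and $24.118$, are beyond
the range of the unconditional tables. He controls the division fields by
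group theory and by machine computation of seven ray class groups. He then
moves through the isogeny class of $A$, using Faltings' finiteness theorem,
the results of \cite{BK} on component groups, and those of \cite{Schoof} on
extensions of group schemes.

We take $\ell = 2$ in both cases, and need none of these steps. Semistable
reduction at $2$ turns out to cost only a factor of $\sqrt{2}$ in Fontaine's
estimate. The two bounds become $\sqrt{96} < 9.8$ and $\sqrt{160} < 12.7$,
and it follows quickly that Galois acts on the $2$-adic Tate module through a
pro-$2$ group. Since $3$ and $5$ are $\pm 3$ modulo $8$, this group equals
its decomposition group at $2$, and a Frobenius element at $31$ lies in the
\emph{inertia} group at $2$. Every element of that inertia group has $1$ as
an eigenvalue, and so $\#A(\F_{31}) = 0$, which is absurd.

Several of the ingredients are borrowed. The proof of Lemma~\ref{lemma:ram}
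rests on Raynaud's decomposition of a $1$-motive into a part with good
reduction and a part given by powers of a uniformizer (\cite{Raynaud2},
\S4.5; see \cite{BCC} for its effect on torsion points). The idea of
exploiting a division field with only one prime above a given prime is due to
Brumer and Kramer (\cite{BK}, \S4). They also use quadratic subfields, as we
do, to show that the Galois group of a $2$-extension is a decomposition group
at $2$ (\cite{BK2}, \S2). The congruence modulo $8$ is Schoof's condition for
the vanishing of $\mathrm{Ext}^1(\mu_2,\Z/2\Z)$ over $\Z[1/p]$, and he too
passes to $\Q(\zeta_p)$ and counts points over a finite field
(\cite{Schoof}, \S\S3--4). Finally, we enlarge the division field by a known
field as in \cite{Schoof,Calegari}.

\subsection{Notation.}

For each prime $p$ we fix an embedding $\Qbar \hookrightarrow \Qbar_p$, and
regard the inertia group $\I_p \subset \Gal(\Qbar_p/\Q_p)$ as a subgroup of
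$\Gal(\Qbar/\Q)$. For $u > -1$, the upper ramification groups
$\I_2^u \subseteq \I_2$ are unchanged by an unramified extension of the base,
and map onto the corresponding groups of any finite Galois extension of
$\Q_2$ (\cite{Serre}, IV~\S3). We write $\T_2(A)$ for the $2$-adic Tate
module of $A$. The root discriminant of a number field $L$ is
$\delta_L = |\Delta_L|^{1/[L:\Q]}$, and $\ord_p(\delta_L) \in \Q$ is the
exponent of $p$ in it. All group schemes are commutative.

\section{Local Considerations.}

\subsection{Preliminaries.}

In this section $A$ is an abelian variety over $\Q_2$ with semistable
reduction. Let $t$ be the toric rank of the reduction, so that $t=0$ exactly
when the reduction is good. We recall the generalization of Tate's
uniformization to abelian varieties (\cite{Raynaud1}; \cite{BL}, \S1).

\begin{theorem}[Raynaud] \label{theorem:unif}
There exist a finite unramified extension $F/\Q_2$ with ring of integers
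$\Of$, an exact sequence of group schemes over $\Of$
$$0 \lra \mathbb G_m^t \lra G \lra B \lra 0$$
with $B$ an abelian scheme, a subgroup $\Lambda \simeq \Z^t$ of $G(F)$, and
an isomorphism of $\Gal(\Qbar_2/F)$-modules
$A(\Qbar_2) \simeq G(\Qbar_2)/\Lambda$.
\end{theorem}

We draw two consequences. The first says that $\sqrt 2$ accounts for all the
ramification of $A[2]$ beyond Fontaine's bound.

\begin{lemma} \label{lemma:ram}
Let $u>1$. If $\sigma \in \I_2^u$ fixes $\sqrt{2}$, then $\sigma$ acts
trivially on $A[2]$.
\end{lemma}

\begin{proof}
Represent a point of $A[2]$ by $x \in G(\Qbar_2)$, so that
$2x \in \Lambda \subset G(F)$. We have $B(F) = B(\Of)$ by properness, and
$G(\Of) \to B(\Of)$ is onto because $\mathbb G_m^t$-torsors over $\Of$ are
trivial. Hence $G(F)$ is generated by $G(\Of)$ and $\mathbb G_m^t(F)$. As $2$
is a uniformizer of $F$, we may write
$$2x = g + 2s, \qquad g \in G(\Of), \quad
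s = \bigl(\sqrt2^{\,n_1}, \ldots, \sqrt2^{\,n_t}\bigr)
\in \mathbb G_m^t(\Qbar_2),$$
with $n_j \in \Z$. By hypothesis $\sigma$ fixes $s$. It remains to show that
$\sigma$ fixes the point $y = x-s$, which satisfies $2y = g$.

Consider the group scheme over $\Of$
$$H = \{(z,m) \in G \times \Z \ : \ 2z = mg\} \,\big/\, \Z\cdot(g,2).$$
(For $G = \mathbb G_m$ this is the construction of Katz and Mazur,
\cite{KM}, 8.7.) Taking representatives with $m = 0$ and $m=1$ identifies
$H$, as a scheme, with the disjoint union of the fibres of $[2] : G \to G$
over $0$ and over $g$. Multiplication by $2$ is finite, flat and surjective
on $\mathbb G_m^t$ and on $B$, and therefore on $G$. So $H$ is finite and
flat. It is killed by $2$, since $2(z,m) = m(g,2)$. By
Theorem~\ref{theorem:font}, $\sigma$ fixes the point $(y,1)$ of $H$, and thus
fixes $y$.
\end{proof}

\begin{lemma} \label{lemma:eigen}
Suppose that $A(\Q_2)$ contains a point of order $2$. Then
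$\det(1-\sigma \mid \T_2(A)) = 0$ for every $\sigma \in \I_2$.
\end{lemma}

\begin{proof}
It is enough to find an $\I_2$-invariant surjection $\T_2(A) \to \Z_2^r$ with
$r>0$, for then $1-\sigma$ maps $\T_2(A)$ into a submodule of smaller rank.

Suppose that $t>0$. Sending a representative $x \in G(\Qbar_2)$ to $2^k x$
defines a homomorphism $A[2^k] \to \Lambda/2^k\Lambda$. It is onto because
$[2]$ is surjective on $G(\Qbar_2)$, and it is $\I_2$-invariant because
$\Lambda \subset G(F)$. The limit over $k$ is the required map, with $r=t$.

Suppose that $t=0$. Then $A$ extends to an abelian scheme $\A/\Z_2$, with
special fibre $A_0$, say. Since $\A[2^k]$ is finite and flat, the reduction
map $A[2^k] \to A_0[2^k](\Fbar_2)$ is onto. These maps are $\I_2$-invariant,
and their limit is a surjection $\T_2(A) \to \Z_2^r$, where $r$ is the
$2$-rank of $A_0$. To see that $r>0$, let $C \subset \A[2]$ be the Zariski
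closure of the subgroup generated by the given point. It is a finite flat
group scheme of order $2$ over $\Z_2$, and the only such group schemes are
$\Z/2\Z$ and $\mu_2$ \cite{TO}. If $C \simeq \Z/2\Z$, then $A_0$ has a point
of order $2$. If $C \simeq \mu_2$, then by Cartier duality $\Z/2\Z$ is a
quotient of $\hat A_0[2]$. In that case the dual variety $\hat A_0$ has
positive $2$-rank, and so does the isogenous variety $A_0$.
\end{proof}

\subsection{Results.}

Theorems~\ref{theorem:six} and \ref{theorem:ten} follow at once from the next
two statements. The discriminant bounds enter only in the first, whose proof
we postpone to sections~\ref{sec:field} and \ref{sec:ten}.

\begin{theorem} \label{theorem:2power}
Let $p=3$ or $5$, and let $A/\Q$ be a semistable abelian variety with good
reduction outside $2$ and $p$. Then $\Gal(\Q(A[2])/\Q)$ is a $2$-group.
\end{theorem}

\begin{theorem} \label{theorem:crit}
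Let $p \equiv \pm 3 \pmod 8$ be prime. Let $A/\Q$ be an abelian variety which
is semistable at $2$ and has good reduction outside $2$ and $p$. If
$\Gal(\Q(A[2])/\Q)$ is a $2$-group, then $A = 0$.
\end{theorem}

\subsection{A Frobenius Element in the Inertia Group.}

\begin{proof}[Proof of Theorem~\ref{theorem:crit}]
Assume that $d = \dim A > 0$. A $2$-group acting on a nonzero $\F_2$-vector
space fixes a nonzero vector, so $A$ has a rational point of order $2$. Thus
Lemma~\ref{lemma:eigen} applies to $A$.

Let $M = \Q(A[2^\infty])$, which is unramified at all primes other than $2$
and $p$. The group $\Gamma = \Gal(M/\Q)$ is pro-$2$, by our hypothesis and
because the kernel of $\GL_{2d}(\Z_2) \to \GL_{2d}(\F_2)$ is pro-$2$. Let
$I \subseteq D \subseteq \Gamma$ be the images of $\I_2$ and of
$\Gal(\Qbar_2/\Q_2)$.

We claim that $D = \Gamma$. Every proper closed subgroup of a pro-$2$ group
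lies in an open subgroup of index $2$. So if $D \ne \Gamma$, the prime $2$
splits in a quadratic subfield $\Q(\sqrt{m})$ of $M$. We may take
$m \in \{-1, \pm 2, \pm p, \pm 2p\}$. Splitting requires
$m \equiv 1 \pmod 8$, which holds for none of these values. This proves the
claim.

It follows that $I$ is normal in $\Gamma$, with procyclic quotient. Its fixed
field $E$ is therefore an abelian extension of $\Q$ in which no prime other
than $p$ ramifies. By the Kronecker--Weber theorem
$E \subseteq \Q(\zeta_{p^\infty})$, and since $\Gal(E/\Q)$ is pro-$2$, in
fact $E \subseteq \Q(\zeta_p)$.

Choose a prime $q \equiv 1 \pmod p$; for $p=3$ and $p=5$ one can take $q=31$.
Then $A$ has good reduction at $q$, and $q$ splits completely in $E$. Hence a
Frobenius element $\Frob_q \in \Gamma$ lies in $I$, and
Lemma~\ref{lemma:eigen} gives
$$\# A(\F_q) = \det(1 - \Frob_q \mid \T_2(A)) = 0.$$
This is impossible, as $A(\F_q)$ is a group.
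\end{proof}

\section{The $2$-Division Field.}
\label{sec:field}

Let $A$ and $p$ be as in Theorem~\ref{theorem:2power}. Put $p^* = -3$ if
$p=3$ and $p^*=5$ if $p=5$, and let
$$K = \Q(i,\sqrt2,\sqrt{p^*}), \qquad L = K(A[2]), \qquad n = [L:\Q].$$
The prime $2$ is totally ramified in $\Q(i,\sqrt2) = \Q(\zeta_8)$ and
unramified in $\Q(\sqrt{p^*})$. So $K$ has degree $8$, and ramification index
$4$ at $2$. The field $L$ is totally imaginary, Galois over $\Q$, and
unramified at all primes other than $2$ and $p$. Its degree $n$ is a multiple
of $8$, and it suffices to show that $n$ is a power of $2$.

\subsection{The Root Discriminant.}

\begin{lemma} \label{lemma:disc}
Let $e$ be the ramification index of $2$ in $L$, and let $w$ be the largest
power of $2$ dividing $e$. Then
$$\delta_L \le 2^{\frac52 - \frac1e - \frac1w} \sqrt{p} < \sqrt{32p}.$$
\end{lemma}

\begin{proof}
Let $\sigma \in \I_p$. By Theorem~\ref{theorem:groth}, we have
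$\sigma^2 - 1 = (\sigma-1)^2 = 0$ on $A[2]$. Since $\sigma^2$ also fixes $K$,
the inertia group of $L/\Q$ at $p$ has exponent $2$. It is therefore tame,
hence cyclic of order $2$, and $\ord_p(\delta_L) = 1/2$.

For real $s,u>-1$, let $J_s$ and $J^u$ be the ramification groups of $L/\Q$
at $2$ in the lower and upper numbering. They are related by $J^u = J_s$,
where $u = \varphi(s)$ and $\varphi'(s) = |J_s|/e$. The formula for the
different (\cite{Serre}, IV, Prop.~4) thus reads
$$\ord_2(\delta_L) = \frac1e \sum_{j \ge 0} \bigl(|J_j|-1\bigr)
= \frac1e \int_{-1}^{\infty} \bigl(|J_s|-1\bigr)\,ds
= \int_{-1}^{\infty} \Bigl(1 - \frac{1}{|J^u|}\Bigr)\,du.$$
For $-1<u \le 0$ we have $|J^u| = e$. For $u>0$ the group $J^u$ lies in the
wild inertia group, so $|J^u| \le w$. The quadratic extensions $\Q_2(i)$ and
$\Q_2(\sqrt2)$ have discriminant ideals $(4)$ and $(8)$, so their
ramification breaks are at $1$ and $2$ respectively. For $u>1$, then, $J^u$
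fixes $i$ and $\sqrt{p^*}$, and by Lemma~\ref{lemma:ram} an element of $J^u$
which fixes $\sqrt2$ fixes all of $L$. Hence $|J^u| \le 2$ for $u>1$, and
$J^u$ is trivial for $u>2$. Adding the contributions of the intervals
$(-1,0]$, $(0,1]$ and $(1,2]$, we obtain
\[
\ord_2(\delta_L) \le \Bigl(1-\frac1e\Bigr) + \Bigl(1-\frac1w\Bigr) + \frac12.
\qedhere
\]
\end{proof}

\subsection{$N=6$.}

If $p=3$, Lemma~\ref{lemma:disc} gives $\delta_L < \sqrt{96} < 9.8$. By
Theorem~\ref{theorem:odl} we have $n<24$, so $n$ is $8$ or $16$. This proves
Theorem~\ref{theorem:2power} for $p=3$, and with it
Theorem~\ref{theorem:six}. \qed

\section{$N=10$.}
\label{sec:ten}

If $p=5$, Lemma~\ref{lemma:disc} gives $\delta_L < \sqrt{160} < 12.7$. By
Theorem~\ref{theorem:odl} we have $n<40$, so $n \in \{8,16,24,32\}$, and only
$n=24$ has to be excluded. In that case $L/K$ is Galois of degree $3$, so $e$
is $4$ or $12$, and $w=4$. Now Lemma~\ref{lemma:disc} yields
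$$\delta_L \le 2^{\frac52 - \frac1{12} - \frac14}\sqrt5
= 2^{13/6}\sqrt5 < 10.1,$$
whereas $\delta_L > 10.6$ by Theorem~\ref{theorem:odl}. This contradiction
proves Theorem~\ref{theorem:2power} for $p=5$, and with it
Theorem~\ref{theorem:ten}. \qed

\end{document}
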